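\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ez}{\mathbb{E}_0}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\IU}{\mathcal{I}_{\mathcal{U}}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\co}{\mathord{\sim}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Embedding $\Ez$ through almost periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kaplan--Miller criterion for embedding $\Ez$ and of its variants, including those for strong Choquet spaces. The positive compact set in the criterion always contains an almost periodic point, and this one point can take its place.
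\end{abstract}

\subjclass[2020]{03E15, 37B20, 03C45}

\maketitle

\section{Introduction}

A Borel equivalence relation on a Polish space is \emph{smooth} if some Borel function into $2^\omega$ is a complete invariant for it. The basic non-smooth relation is $\Ez$, which relates two binary sequences when they differ in only finitely many places. Harrington, Kechris and Louveau \cite{HKL} showed that $\Ez$ embeds continuously into every non-smooth Borel equivalence relation, so it is useful to have conditions under which such an embedding can be built directly.

In Section \ref{sec:criterion} we reprove one such condition, the ideal embedding theorem of Kaplan and Miller \cite[Theorem 2.12]{KM}, along with its three variants. The proof is self-contained. Section \ref{sec:applications} draws two consequences.

Suppose that a group $\Gamma$ acts by homeomorphisms on a space $X$. Becker and Kechris \cite[Theorem 3.4.5]{BK} embedded $\Ez$ into the orbit relation when $X$ is a perfect Polish space, some orbit is dense and the relation is meager. Kaplan, Miller and Simon \cite[Section 2]{KMS} derived from this a criterion on a single orbit, extended it to strong Choquet spaces, and applied it to Lascar strong types; see also \cite{KR}.

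The criterion of \cite{KM} starts instead from a compact set $K$ that is positive for an ideal defined by finite coverings. Its proof keeps a positive compact set alive through every stage of a Cantor scheme. At each stage that set is cut into finitely many pieces, a group element is assigned to each piece, and a splitting argument \cite[Proposition 2.11]{KM} selects a piece and a correction of its group element that preserve positivity. The Choquet version requires a further selection at each move of the game.

We use positivity only once, before any construction begins, to show:

\smallskip
$(*)$ Every positive compact set contains an almost periodic point $x$.
\smallskip

\noindent
The remaining hypotheses concern a sequence of closed relations $R_n$ that the embedding has to avoid. Together with almost periodicity they immediately give:

\smallskip
$(**)$ The sections of each $R_n$ are nowhere dense in the orbit of $x$.
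\smallskip

\noindent
What is left is the classical Cantor scheme, run on neighborhoods of the fixed base point $x$. The splitting argument and the changing compact sets disappear, and we never need to know that the non-positive sets form an ideal. The proof also lowers the exponent $4$ in the hypothesis of \cite{KM} to $3$, which is optimal.

Both ingredients have predecessors. The scheme is the usual Glimm--Effros construction, as in \cite{BK,KMS,KM}, and the chain of relations used for $(**)$ adapts a step in \cite{KM}. The proof of $(*)$ is a filter version of Birkhoff's argument that compact flows have almost periodic points (see \cite{GH}). Positivity is modeled on the weak genericity of Newelski and Petrykowski \cite{NP}, and Newelski \cite{New} showed that the weakly generic types of a definable group form the closure of the almost periodic ones. Statement $(*)$ is a relative of his result in which neither the space nor the orbit closures need be compact. Krupi\'nski, Pillay and Rzepecki \cite{KPR} used the much heavier theory of Ellis groups to extend the model theoretic conclusions of \cite{KM}. Our contribution is the reduction of the topological criterion itself to one almost periodic point.

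\section{The criterion for embedding $\Ez$}\label{sec:criterion}

\subsection{Preliminaries}

Throughout this section:
\begin{itemize}
\item $X$ is a topological space and $\Gamma$ is a group of homeomorphisms of $X$, with orbit equivalence relation $E^X_\Gamma$;
\item $Y$ is a $\Gamma$-invariant subset of $X$;
\item $R_0\subseteq R_1\subseteq\cdots$ are closed, reflexive, symmetric relations on $X$.
\end{itemize}
We write $R^{(k)}$ for the $k$-fold composition of a relation $R$, and $\co R$ for its complement. A \emph{homomorphism} from $(E,E')$ to $(F,F')$ is a map that sends $E$-related pairs to $F$-related pairs and $E'$-related pairs to $F'$-related pairs. Filters are proper filters of subsets of $X$.

\begin{defn}
A set $A\subseteq X$ is \emph{generic} if $Y\subseteq\Delta\cdot A$ for some finite $\Delta\subseteq\Gamma$. Let $\calU$ consist of the open sets that are not generic. A set $K\subseteq X$ is \emph{$\IU$-positive} if there is $U\in\calU$ such that $U\cup V$ is generic for every open $V\supseteq K$.
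\end{defn}

This says exactly that $K$ lies outside the ideal $\IU$ of \cite{KM}.

\begin{rem}\label{rem:fip}
Since $Y$ is invariant, $A$ is non-generic iff the translates of $Y\setminus A$ have the finite intersection property, that is, iff $Y\setminus A$ belongs to some $\Gamma$-invariant filter.
\end{rem}

\begin{defn}
Let $x\in X$.
\begin{enumerate}
\item The point $x$ is \emph{almost periodic} if for every open $W\ni x$ there is a finite $\Delta\subseteq\Gamma$ with $\Gamma\cdot x\subseteq\Delta\cdot W$. By translating, the same then holds for every open $W$ that meets $\Gamma\cdot x$.
\item The relations $R_n$ are \emph{thin at $x$} if for all $n\in\N$ and $y\in\Gamma\cdot x$, the section $\{z\in\Gamma\cdot x\mid y\mathrel{R_n}z\}$ is nowhere dense in the subspace $\Gamma\cdot x$.
\end{enumerate}
\end{defn}

\subsection{Proof of the ideal embedding theorem}

\begin{prop}\label{prop:ap}
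If $X$ is regular, then every compact $\IU$-positive set $K$ contains an almost periodic point.
\end{prop}

\begin{proof}
Let $U\in\calU$ witness positivity. By Remark \ref{rem:fip} and Zorn's lemma, there is a maximal $\Gamma$-invariant filter $\calF$ with $Y\setminus U\in\calF$. Consider the $\Gamma$-invariant set
\[
Z=\bigcap_{A\in\calF}\cl A.
\]
If $Z$ missed $K$, compactness would give $A\in\calF$ with $K\subseteq V:=X\setminus\cl A$. Then $Y\setminus(U\cup V)\supseteq(Y\setminus U)\cap A$ would belong to $\calF$, although $U\cup V$ is generic. So there is a point $x\in Z\cap K$.

Given an open $W\ni x$, choose an open $W'\ni x$ with $\cl{W'}\subseteq W$. As $x\in Z$, the closed set $X\setminus W'$ is not in $\calF$. By maximality, finitely many of its translates have empty intersection with some $A\in\calF$. In other words, $A\subseteq\Delta\cdot W'$ for a finite $\Delta\subseteq\Gamma$. Hence
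\[
\Gamma\cdot x\subseteq Z\subseteq\cl A\subseteq\Delta\cdot\cl{W'}\subseteq\Delta\cdot W.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:thin}
Suppose that $x$ is almost periodic and that:
\begin{enumerate}
\item[(a)] $\forall n\in\N\ \exists\gamma\in\Gamma\ \ \neg\, x\mathrel{R_n^{(3)}}\gamma\cdot x$;
\item[(b)] $\forall\gamma\in\Gamma\ \exists n\in\N\ \forall y\in\Gamma\cdot x\ \ y\mathrel{R_n}\gamma\cdot y$.
\end{enumerate}
Then the $R_n$ are thin at $x$.
\end{prop}

\begin{proof}
Suppose not. Since sections are closed, there are $n\in\N$, $y\in\Gamma\cdot x$ and an open $W$ meeting $\Gamma\cdot x$ such that $y\mathrel{R_n}w$ for all $w\in W\cap\Gamma\cdot x$. Take a finite $\Delta$ with $\Gamma\cdot x\subseteq\Delta\cdot W$. Every point of the orbit is then $\delta\cdot w$ for some $\delta\in\Delta$ and $w\in W\cap\Gamma\cdot x$. By (b), there is a single $m\geq n$ such that, for all such $\delta$ and $w$,
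\[
x\mathrel{R_m}y\mathrel{R_m}w\mathrel{R_m}\delta\cdot w.
\]
This contradicts (a).
\end{proof}

\begin{prop}\label{prop:scheme}
If $X$ is a complete metric space and the $R_n$ are thin at $x$, then there is a continuous injective homomorphism $\phi\colon2^\omega\to\cl{\Gamma\cdot x}$ from $(\Ez,\co\Ez)$ to $(E^X_\Gamma,\co\bigcup_nR_n)$.
\end{prop}

\begin{proof}
We choose elements $\gamma_n\in\Gamma$ and open neighborhoods $V_n$ of $x$, starting with $V_0=X$. For $s\in2^n$ write $\gamma_s=\gamma_0^{s(0)}\cdots\gamma_{n-1}^{s(n-1)}$.

Suppose that $V_n$ and $\gamma_0,\dots,\gamma_{n-1}$ are given. The sets $\{z\in\Gamma\cdot x\mid\gamma_s\cdot x\mathrel{R_n}\gamma_t\cdot z\}$, for $s,t\in2^n$, are finitely many translates of nowhere dense subsets of $\Gamma\cdot x$, so they do not cover $V_n\cap\Gamma\cdot x$. Choose $\gamma_n$ so that $\gamma_n\cdot x$ lies in $V_n$ and in none of them. By continuity, and because $R_n$ is closed, any small enough open $V_{n+1}\ni x$ satisfies:
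\begin{enumerate}
\item $\cl{V_{n+1}}\cup\gamma_n\cdot\cl{V_{n+1}}\subseteq V_n$;
\item $(\gamma_s\cdot V_{n+1}\times\gamma_t\gamma_n\cdot V_{n+1})\cap R_n=\emptyset$ for all $s,t\in2^n$;
\item $\diam(\gamma_s\cdot V_{n+1})\leq2^{-n}$ for all $s\in2^{n+1}$.
\end{enumerate}

For $c\in2^\omega$ let $\Phi(c)=\bigcap_n\gamma_{c\res n}\cdot V_n$. By (1), each term of this intersection contains the closure of the next. We note two properties of $\Phi$.
\begin{enumerate}
\item[(i)] If $c$ and $d$ agree from $k$ on, then $\Phi(d)=\gamma\cdot\Phi(c)$ for $\gamma=\gamma_{d\res k}\gamma_{c\res k}^{-1}$, since $\gamma_{d\res n}=\gamma\gamma_{c\res n}$ for all $n\geq k$.
\item[(ii)] If $c(n)\neq d(n)$, then $\Phi(c)\times\Phi(d)$ misses $R_n$, by (2) and symmetry. As the $R_n$ increase, it misses $\bigcup_nR_n$ whenever $c$ and $d$ are $\Ez$-inequivalent.
\end{enumerate}
By (3) and completeness, $\Phi(c)$ consists of the single point $\phi(c)=\lim_n\gamma_{c\res n}\cdot x\in\cl{\Gamma\cdot x}$, and $\phi$ is continuous. It is a homomorphism by (i) and (ii), and it is injective by (ii) and reflexivity.
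\end{proof}

The following is \cite[Theorem 2.12]{KM}, except that (a) is assumed there for $R_n^{(4)}$. That is a stronger assumption, because $R_n^{(3)}\subseteq R_n^{(4)}$.

\begin{thm}\label{thm:main}
Let $X$ be a complete metric space, and let $K\subseteq X$ be a compact $\IU$-positive set such that:
\begin{enumerate}
\item[(a)] $\forall n\in\N\ \forall x\in K\ \exists\gamma\in\Gamma\ \ \neg\, x\mathrel{R_n^{(3)}}\gamma\cdot x$;
\item[(b)] $\forall\gamma\in\Gamma\ \exists n\in\N\ \forall x\in\Gamma\cdot K\ \ x\mathrel{R_n}\gamma\cdot x$.
\end{enumerate}
Then there are $x\in K$ and a continuous injective homomorphism $\phi\colon2^\omega\to\cl{\Gamma\cdot x}$ from $(\Ez,\co\Ez)$ to $(E^X_\Gamma,\co\bigcup_nR_n)$.
\end{thm}

\begin{proof}
Proposition \ref{prop:ap} gives an almost periodic $x\in K$. The $R_n$ are thin at $x$ by Proposition \ref{prop:thin}, so Proposition \ref{prop:scheme} applies.
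\end{proof}

For the variant with invariant relations \cite[Theorem 2.13]{KM}, only the verification of thinness changes.

\begin{thm}\label{thm:variant}
Theorem \ref{thm:main} remains true when \textup{(a)} and \textup{(b)} are replaced by:
\begin{enumerate}
\item[(a$'$)] $\forall n\in\N\ \forall x\in K\ \exists\gamma\in\Gamma\ \ \neg\, x\mathrel{R_n^{(2)}}\gamma\cdot x$;
\item[(b$'$)] $\forall\gamma\in\Gamma\ \exists n\in\N\ \forall x\in K\ \ x\mathrel{R_n}\gamma\cdot x$;
\item[(c$'$)] each $\gamma\in\Gamma$ preserves the restriction of each $R_n$ to $\Gamma\cdot K$.
\end{enumerate}
\end{thm}

\begin{proof}
Take an almost periodic $x\in K$. If thinness fails, then by (c$'$) it fails for a section with $y=x$. So there are $n$ and an open $W$ meeting $\Gamma\cdot x$ with $x\mathrel{R_n}w$ for all $w\in W\cap\Gamma\cdot x$. Take a finite $\Delta$ with $\Gamma\cdot x\subseteq\Delta\cdot W$. By (b$'$) and (c$'$), there is $m\geq n$ with $x\mathrel{R_m}\delta\cdot x\mathrel{R_m}\delta\cdot w$ for all such $w$ and all $\delta\in\Delta$, contrary to (a$'$). Now apply Proposition \ref{prop:scheme}.
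\end{proof}

\begin{rem}
Zorn's lemma can be avoided in the metric case. Let $\langle W_n\mid n\in\N\rangle$ be open sets that include a neighborhood base at every point of $K$. Start with the filter generated by the translates of $Y\setminus U$, and at step $n$ adjoin the translates of $X\setminus W_n$ if the result is proper. The proof of Proposition \ref{prop:ap} works for the union of these filters, with $W'$ taken among the $W_n$.
\end{rem}

\begin{example}
The exponent $3$ in Theorem \ref{thm:main} cannot be lowered to $2$. Let $\Gamma=\mathbb{Q}/\mathbb{Z}$ act by translation on $X=Y=\mathbb{R}/\mathbb{Z}$. Every nonempty open set is generic, so $U=\emptyset$ witnesses that $K=\{0\}$ is positive. Let $F_n$ be the subgroup of order $n!$, let $C_n$ be the set of points at distance at least $2^{-n}$ from $0$, and put
\[
R_n=\{(y,z)\mid y-z\in F_n\}\cup(C_n\times C_n).
\]
Condition (b) is clear. Two $R_n$-steps from $0$ stay inside $F_n\cup C_n$, which does not contain $\mathbb{Q}/\mathbb{Z}$, so (a) holds with $R_n^{(2)}$. But $\bigcup_nR_n$ relates any two nonzero points, so the conclusion fails.
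\end{example}

\subsection{Choquet spaces}

In each round of the \emph{strong Choquet game} on $X$, player A names an open subset of B's previous move (of $X$, in the first round) together with a point in it. Player B answers with an open neighborhood of that point inside A's set. The space is \emph{strong Choquet} if B has a strategy ensuring that B's moves have a common point.

The next theorem contains \cite[Theorems 2.18 and 2.19]{KM}.

\begin{thm}\label{thm:choquet}
Let $X$ be a regular strong Choquet space, and let $K$ be a compact $\IU$-positive set satisfying either \textup{(a), (b)} of Theorem \ref{thm:main} or \textup{(a$'$)--(c$'$)} of Theorem \ref{thm:variant}. Then there are nonempty closed $G_\delta$ sets $\Phi(c)\subseteq X$, for $c\in2^\omega$, such that:
\begin{itemize}
\item if $c\mathrel{\Ez}d$, then $\Phi(d)=\gamma\cdot\Phi(c)$ for some $\gamma\in\Gamma$;
\item otherwise, $\Phi(c)\times\Phi(d)$ misses $\bigcup_nR_n$.
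\end{itemize}
Consequently there is a homomorphism $\phi\colon2^\omega\to X$ from $(\Ez,\co\Ez)$ to $(E^X_\Gamma,\co\bigcup_nR_n)$. If $X$ is compact, $\phi$ can be taken to have values in $\cl{\Gamma\cdot x}$ for some $x\in K$.
\end{thm}

\begin{proof}
In both cases we found a point $x\in K$ at which the $R_n$ are thin using only regularity. Fix a winning strategy for B, and repeat the construction in Proposition \ref{prop:scheme} with (3) replaced by the following requirement. To each $s\in2^n$ we attach a run of $n$ rounds that follows the strategy, extends the runs attached to the initial segments of $s$, and ends with a move $B_s\supseteq\gamma_s\cdot V_n$. Here $B_\emptyset=X$.

At stage $n$, choose $\gamma_n$ as before, and by regularity choose an open $W\ni x$ that satisfies (1) and (2) in the role of $V_{n+1}$. For $s\in2^{n+1}$ we have $\gamma_s\cdot W\subseteq\gamma_{s\res n}\cdot V_n\subseteq B_{s\res n}$. So A may continue the run attached to $s\res n$ by playing $(\gamma_s\cdot W,\gamma_s\cdot x)$. Let $B_s$ be the answer, and set
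\[
V_{n+1}=\bigcap_{s\in2^{n+1}}\gamma_s^{-1}\cdot B_s.
\]
This is an open neighborhood of $x$ inside $W$, so (1) and (2) hold.

Since $\gamma_s\cdot V_{n+1}\subseteq B_s\subseteq\gamma_{s\res n}\cdot V_n$ for $s\in2^{n+1}$, the set $\Phi(c)=\bigcap_n\gamma_{c\res n}\cdot V_n$ equals $\bigcap_nB_{c\res n}$ and is therefore nonempty. It is $G_\delta$ by definition and closed by (1). Properties (i) and (ii) hold as before.

To define $\phi$, pick a representative $c$ of each $\Ez$-class and a point $p\in\Phi(c)$. For $d\mathrel{\Ez}c$, use (i) to pick $\phi(d)\in\Phi(d)\cap\Gamma\cdot p$. If $X$ is compact, then $p$ can be chosen in $\cl{\Gamma\cdot x}$, because the closed sets $\gamma_{c\res n}\cdot\cl{V_n}$ decrease to $\Phi(c)$ and each meets $\Gamma\cdot x$. All values of $\phi$ then lie in the invariant set $\cl{\Gamma\cdot x}$.
\end{proof}

\section{Applications}\label{sec:applications}

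The model theoretic applications in \cite[Section 3]{KM} use the four embedding theorems through their statements, so they apply as written and we do not repeat them. We record two further consequences of the method.

\subsection{The uniform form of the criterion}

In the applications of \cite{KM}, the element $\gamma$ in condition (a) can be chosen independently of $x\in K$. Kaplan and Miller ask whether some application needs the non-uniform condition \cite[Problem 2.20]{KM}. None does, in the following sense.

\begin{cor}
If the hypotheses of Theorem \ref{thm:main} hold for $Y$ and $K$, then for some $x\in K$ they hold for $\Gamma\cdot x$ and $\{x\}$. Thus the theorem reduces to the case where $K$ is a singleton, in which \textup{(a)} is automatically uniform.
\end{cor}

\begin{proof}
Take $x$ from Proposition \ref{prop:ap}. Conditions (a) and (b) pass to subsets of $K$. When $Y=\Gamma\cdot x$, almost periodicity says that $U=\emptyset$ witnesses the positivity of $\{x\}$.
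\end{proof}

\subsection{Compact group actions}

When almost periodicity is evident, Proposition \ref{prop:ap} is not needed at all. This is so for the embedding assertion of \cite[Corollary 3.1]{KM}.

\begin{cor}
Let a compact group $G$ act continuously on a complete metric space $X$. Let $H=\bigcup_nH_n$, where the $H_n$ are closed symmetric subsets of $G$ containing the identity and $H_n^2\subseteq H_{n+1}$. If some $x\in X$ satisfies $H\cdot x\neq H_n\cdot x$ for all $n$, then $\Ez$ embeds continuously into $E^X_H$.
\end{cor}

\begin{proof}
For an open $W\ni x$, the set $N=\{g\in G\mid g\cdot x\in W\}$ is an open neighborhood of the identity, so $\cl H\subseteq HN$. By compactness $H\subseteq\Delta N$ for a finite $\Delta\subseteq H$. Hence $x$ is almost periodic for the action of $H$. The relations $R_n=\{(y,h\cdot y)\mid y\in X,\ h\in H_n\}$ are closed because $H_n$ is compact. Their union is $E^X_H$, and $R_n^{(3)}\subseteq R_{n+2}$. So Propositions \ref{prop:thin} and \ref{prop:scheme} apply.
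\end{proof}

\end{document}
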